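\documentclass[english,onecolumn]{IEEEtran}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Stage Complexity Bounds for Graph and Hypergraph\\ Learning With Block-Structured Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-detecting test reports whether a chosen set of vertices contains an edge of an unknown $h$-uniform hypergraph with $n$ vertices and at most $k$ edges. We ask how many stages of adaptivity a randomized algorithm needs in order to learn every such hypergraph with the optimal order $O(k\log n)$ of tests. Our designs stack independent random partitions, as in the block-structured group testing designs analyzed by Tan, Tan, and Scarlett. We obtain three results. (i) For graphs, two stages suffice. The best previous bounds were $O(k^{4/3}\log n)$ tests in two stages and $O(k\log n)$ tests in three, and one stage is known to be insufficient. (ii) For fixed $h$, the required number of stages is $\log_\varphi h+O(1)$, where $\varphi$ is the golden ratio. We determine it to within one for every $h$, and exactly for all $h\le 11$. The best previous number of stages for a near-linear number of tests grew with $k$. (iii) With any fixed number $R$ of stages, the optimal exponent of $k$ in the number of tests lies between $h^{1/R}-2$ and $h^{1/R}+1$.
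\end{abstract}

\section{Introduction}

In the hidden hypergraph problem, one must find the edges of a hypergraph by testing sets of vertices, where a test is positive if the set contains an entire edge. Edges of size one give standard group testing \cite{AJS19}. Larger edges model effects that require several items at once, such as reactions between chemicals, and edges of size two arise in genome sequencing \cite{ABKRS04}. Tests within a stage can be run in parallel, so the number of stages is often as important as the number of tests.

In group testing, a single randomized stage of $O(k\log n)$ tests identifies $k$ defectives among $n$ items. For larger edges, the amount of adaptivity needed to reach this order has been unclear:
\begin{itemize}
\item For graphs, one stage is not enough and three stages are enough \cite{AB19}. The case of two stages has remained open.
\item For hypergraphs with edges of size $h\ge3$, the known algorithm with a near-linear number of tests uses a number of stages that grows with $k$ \cite{AC06}.
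\item One stage is enough for random graphs and hypergraphs \cite{LFS19,ART25}. The difficulty therefore comes from small sets of vertices that lie in unusually many edges.
\end{itemize}
In this paper, we address these gaps by random sampling, with tests arranged in blocks as in Tan, Tan, and Scarlett \cite{TTS23}. Their design is a stack of independent random partitions, so that each item has exactly one test per block and its behavior can be analyzed one block at a time. We extend this from items to sets of vertices, and run it at many test sizes simultaneously. A single stage then measures how strongly each small set interferes with the tests that contain it, and the next stage allocates its tests accordingly. This (i) settles the two-stage problem for graphs, (ii) determines the number of stages for every edge size to within one, and (iii) determines the cost of using fewer stages.

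\subsection{Problem Setup}

Fix an integer $h\ge2$. The unknown hypergraph $H$ is a family of $h$-element subsets of $[n]=\{1,\dots,n\}$, called edges. The remaining $h$-element subsets are called non-edges. We are given $n$ and a bound $k$ with $|H|\le k$ and $1\le k\le\binom nh$, and nothing else is assumed about $H$. A test is a set $X\subseteq[n]$. It is \emph{positive} if it contains an edge, and \emph{negative} otherwise.

An \emph{$R$-stage algorithm} performs $R$ batches of tests and then outputs an estimate $\widehat H$. Each batch may depend on the earlier outcomes and on internal randomness. We consider two recovery criteria:
\begin{itemize}
\item \textbf{Small error:} The number of tests never exceeds $T$, and the error probability is $P_e=\max_H\mathbb P[\widehat H\ne H]$. This is our default criterion.
\item \textbf{Zero error:} The output is always correct, and we bound the expected number of tests for the worst $H$.
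\end{itemize}
By counting, $\Omega(k\log n)$ tests are needed whenever $k\le n^{h-\Omega(1)}$, even with unlimited adaptivity.

\begin{definition}[Stage complexity]
$R^*(h)$ is the smallest $R$ for which there is an $R$-stage algorithm with $T=O(k\log n)$ and $P_e\le\frac13$ for all $n$ and $k$.
\end{definition}

\textbf{Notation.} Logarithms are natural unless a base is shown. Implied constants may depend on $h$, on $R$, and on the error exponent $c$ below, but not on $n$, $k$, or $H$. We write $\varphi=\frac{1+\sqrt5}{2}$, and $F_0=0$, $F_1=1$, $F_{j+1}=F_j+F_{j-1}$ for the Fibonacci numbers. The number of edges containing a set $S$ is $d(S)$. The random set $V_q$ includes each vertex independently with probability $1/q$.

\subsection{Related Work}

\subsubsection{Block-Structured Designs}
Stacks of independent random partitions were proposed for pooled testing in \cite{BK20}. In \cite{TTS23} they were analyzed together with two decoding rules. The COMP rule discards every item that appears in a negative test. The Definite Defectives (DD) rule \cite{ABJ14} declares an item defective when nothing else can explain a positive test. The converse in \cite{TTS23} uses \emph{masked} items, whose tests are all made positive by other defectives. Each of these ideas has a counterpart below. Random partitions of the vertices have also been used to learn random graphs with fast decoding \cite{TS25}.

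\subsubsection{Graphs}
Angluin and Chen \cite{AC08} gave a zero-error algorithm with $O(k\log n)$ tests in four stages. Abasi and Bshouty \cite{AB19} then proved the following:
\begin{itemize}
\item \textbf{One stage:} In general, the number of tests must be essentially quadratic in $k$, even with small error.
\item \textbf{Two stages, small error:} $O(k^{4/3}\log n)$ tests suffice, and $O(k\log n)$ tests suffice when $n>2^k$.
\item \textbf{Two stages, zero error:} In general, $k^{4/3-o(1)}\log n$ tests are necessary.
\item \textbf{Three stages, small error:} $O(k\log n)$ tests suffice.
\end{itemize}
We are not aware of any later improvement of these bounds. Recent work has focused on the non-adaptive learning of random graphs \cite{LFS19,TS25,Ta26}.

\subsubsection{Hypergraphs}
Angluin and Chen \cite{AC06} learn any $h$-uniform hypergraph with $O(2^{4h}k\,\mathrm{poly}(h,\log n))$ tests, in
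\[
O\big(\min\{2^h(\log k+h)^2,(\log k+h)^3\}\big)
\]
stages. Multi-stage algorithms for a constant number of edges appear in \cite{DVPS16}, and non-adaptive algorithms for random hypergraphs appear in \cite{ART25,PT26}. Balkanski, Hanguir, and Wang \cite{BHW22} proved lower bounds on the number of stages for \emph{non-uniform} hypermatchings, whose edge sizes grow with $n$. For fixed $h$, we know of no earlier result that either attains a near-linear number of tests in a bounded number of stages, or rules out doing so in two.

\subsection{Contributions}

Our results concern three settings:
\begin{itemize}
\item \textbf{Graphs:} We attain $O(k\log n)$ tests in two stages with small error, and in three stages with zero error. By the lower bounds of \cite{AB19}, both numbers of stages are optimal.
\item \textbf{Hypergraphs with the optimal order of tests:} We show that $R^*(h)=\log_\varphi h+O(1)$, with upper and lower bounds that differ by at most one. Below our lower bound on the number of stages, the number of tests increases by a power of $k$.
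\item \textbf{Hypergraphs with fewer stages:} We determine the best exponent of $k$ attainable in $R$ stages up to an absolute additive constant.
\end{itemize}
Remarks \ref{rem:ach} and \ref{rem:conv} state which parts of the arguments come from earlier work.

\section{Main Results}

All of our designs are stacks of independent copies of the following block.

\begin{definition}[Block]\label{def:block}
Let $A\subseteq[n]$, and let $t,q\ge1$ be integers. To form an \emph{$(A,t,q)$-block}, place each vertex independently and uniformly into one of $tq$ cells. For every choice of $t$ cells, test the union of those cells with $A$. The \emph{home test} of a $t$-element set $U$ uses the cells that meet $U$, padded to $t$ cells with the lowest-numbered remaining ones. An $(A,0,q)$-block consists of the single test $A\cup V_q$, which is the home test of $\emptyset$.
\end{definition}

A block has at most $(3q)^t$ tests, and every $t$-element set has exactly one home test in it. An $(\emptyset,1,q)$-block is a block of \cite{TTS23}, except that the cell sizes are not forced to be equal. The blocks are used to estimate
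\begin{equation}
\pi(S,q)=\mathbb P[\,S\cup V_q\text{ is positive}\,],
\end{equation}
which is non-increasing in the \emph{scale} $q$.

We fix the parameters
\begin{equation}\label{eq:params}
\theta_j=(4h)^{j-h}\quad(0\le j<h),\qquad \delta=\frac{\theta_0}{8},\qquad B=\frac{2^hk}{\theta_0},\qquad r=\lceil C\log n\rceil,
\end{equation}
where $C$ is a sufficiently large constant. The set of scales $\cQ$ consists of the powers of two in the interval $(\frac12B^{1/h},B]$. Its smallest and largest elements satisfy $q_{\min}^h\le B$ and $q_{\max}>B/2$.

The algorithm maintains a weight $b(A)\ge0$ for each set $A$ with $|A|<h$. Sets of positive weight are called \emph{anchors}. It also has a parameter $D\ge1$, which equals one except in Section \ref{sec:fewer}. For $|S|\le h$ and $q\in\cQ$, we say that $(S,q)$ is \emph{covered} in a stage if, at the start of that stage, some anchor $A$ satisfies
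\begin{equation}\label{eq:cover}
q^{|S\setminus A|}\le D\,b(A).
\end{equation}
If $(S,q)$ is covered, then so is $(S',q)$ for every $S'\subseteq S$. The procedure is given in Algorithm \ref{alg:main}, and for fixed $h$ and $R$ it runs in time polynomial in $n$ and $D$.

\begin{algorithm}[t]
\caption{Block-structured learning in $R$ stages.}\label{alg:main}
\begin{algorithmic}[1]
\STATE Set $b(\emptyset)=B$, and set all other weights to zero.
\FOR{each of the $R$ stages}
\STATE\label{line:abort} If $\sum_A b(A)>2^hB$, skip this stage and all later stages.
\STATE For each anchor $A$, each $A'\subseteq A$, each $t\in\{0,\dots,h\}$, and each $q\in\cQ$ with $q^t\le D\,b(A)$, perform $r$ fresh independent $(A',t,q)$-blocks.
\STATE For each covered pair $(S,q)$, take the first anchor $A$ (in a fixed order) satisfying \eqref{eq:cover}. Let $\widehat\pi(S,q)$ be the fraction of positive home tests of $S\setminus A$ in that anchor's $(S\cap A,|S\setminus A|,q)$-blocks.
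\STATE Say that a covered pair $(S,q)$ with $1\le|S|<h$ \emph{passes} if
\[
\widehat\pi(S,q)>\theta_{|S|}-\delta\qquad\text{and}\qquad\widehat\pi(S\setminus\{v\},q)\le\theta_{|S|-1}+\delta\ \text{ for all }v\in S.
\]
\STATE For each passing pair, replace $b(S)$ by $\max\{b(S),(2q)^{h-|S|}\}$.
\ENDFOR
\RETURN all $h$-element sets that are contained in no negative test.
\end{algorithmic}
\end{algorithm}

The passing rule is in the spirit of DD: a set receives weight only when its positive tests cannot be explained by its subsets. The final line is COMP, so the output always contains $H$.

\subsection{Graphs}

Our first result is proved in Section \ref{sec:pf_graph}.

\begin{theorem}\label{thm:graph}
Let $h=2$ and fix $c>0$. With $R=2$ and $D=1$, Algorithm \ref{alg:main} uses $O(k\log n)$ tests and has $P_e\le n^{-c}$.
\end{theorem}

Informally, the first stage does two jobs. It clears the non-edges between low-degree vertices, and it estimates the degree of every high-degree vertex. The second job is affordable because a partition at scale $q$ gives one sample for \emph{every} vertex using only $q$ tests, and the costs over all scales form a geometric series. The second stage spends $O(d(\{v\})\log n)$ tests on each high-degree vertex $v$.

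\begin{corollary}\label{cor:zero}
There is a zero-error three-stage algorithm that learns any graph with at most $k$ edges using $O(k\log n)$ tests in expectation.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:graph} with $c=2$, and use a third stage to test each returned pair on its own. The returned pairs include all edges, so the result is always correct. The third stage has at most $k+n^2\cdot n^{-2}$ tests in expectation.
\end{proof}

\subsection{Hypergraphs With the Optimal Order of Tests}

The following achievability result is proved in Section \ref{sec:pf_hyper}.

\begin{theorem}\label{thm:hyper}
Fix $h\ge2$, $R\ge1$, and $c>0$. Suppose that either $h\le\varphi^{R-1}$, or $R\le5$ and $h\le F_{R+1}$. With $D=1$, Algorithm \ref{alg:main} uses $O(k\log n)$ tests and has $P_e\le n^{-c}$.
\end{theorem}

The accompanying converse applies to all algorithms, and is proved in Section \ref{sec:conv}.

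\begin{theorem}\label{thm:conv}
Fix $R\ge1$ and $h>F_{R+1}$, and let $k\to\infty$ with $n\ge k^3$. Every $R$-stage algorithm with $T=o\big(k^{1+1/(2hR)}\big)$ has $P_e=1-o(1)$.
\end{theorem}

\begin{corollary}\label{cor:stages}
Let $f(h)$ be the smallest $R$ with $F_{R+1}\ge h$. For every $h\ge2$,
\begin{equation}
f(h)\le R^*(h)\le f(h)+1,
\end{equation}
and hence $R^*(h)=\log_\varphi h+O(1)$. Moreover, $R^*(h)=f(h)$ whenever $h\le11$ or $h\le\varphi^{f(h)-1}$.
\end{corollary}
\begin{proof}
The lower bound is Theorem \ref{thm:conv} with $n=k^3$. The upper bound follows from Theorem \ref{thm:hyper} and $h\le F_{f(h)+1}\le\varphi^{f(h)}$. The equality cases also follow from Theorem \ref{thm:hyper}, since $f(h)\le5$ for $h\le8$, while $f(h)=6$ and $h<\varphi^5$ for $9\le h\le11$.
\end{proof}

The first few values are shown in Table \ref{tab:values}. In particular, the two-stage result for graphs does not extend to $h=3$.

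\begin{table}[t]
\centering
\caption{Number of stages required for $O(k\log n)$ tests.}\label{tab:values}
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Edge size $h$ & 2 & 3 & 4--5 & 6--8 & 9--11 & 12--13 & 14--17\\\hline
$R^*(h)$ & 2 & 3 & 4 & 5 & 6 & 6 or 7 & 7\\\hline
\end{tabular}
\end{table}

\subsection{Hypergraphs With Fewer Stages}\label{sec:fewer}

The two parts of our last result are proved in Sections \ref{sec:pf_fewer} and \ref{sec:conv}.

\begin{theorem}\label{thm:fewer}
Fix $h\ge2$, $R\ge1$, and $c>0$.
\begin{itemize}
\item With $D=B^{h^{1/R}}$, Algorithm \ref{alg:main} uses $O\big(k^{h^{1/R}+1}\log n\big)$ tests and has $P_e\le n^{-c}$.
\item If $h^{1/R}\ge2$, $k\to\infty$, and $n\ge k^3$, then every $R$-stage algorithm with $T=O\big(k^{h^{1/R}-2}\big)$ has $P_e=1-o(1)$.
\end{itemize}
\end{theorem}

\section{Achievability Analysis}

The three achievability results share four steps, which we carry out for general $R$ and $D$. Throughout, $H$ is fixed.

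\textbf{Step 1: Concentration of the estimates.} Condition on the outcomes of the earlier stages, and consider a covered pair $(S,q)$ with its anchor $A$. Put $U=S\setminus A$ and $t=|U|$. If $t\ge1$, the cells of the vertices of $U$ determine which $t$ cells form the home test of $U$. Every other vertex lies in these cells independently with probability $t/(tq)=1/q$. The home test therefore has the distribution of $S\cup V_q$, and this also holds for $t=0$.

Since the blocks are independent, $r\,\widehat\pi(S,q)$ is $\mathrm{Binomial}(r,\pi(S,q))$. Hoeffding's inequality gives
\begin{equation}
\mathbb P\big[|\widehat\pi(S,q)-\pi(S,q)|>\delta\big]\le2e^{-2r\delta^2}.
\end{equation}
There are at most $(n+1)^h|\cQ|$ pairs in each stage, and $|\cQ|=O(\log n)$. Hence, for $C$ large enough, all estimates in all stages are within $\delta$ of their true values with probability at least $1-n^{-c}$. We call this event $\mathcal A$.

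\textbf{Step 2: The number of tests.} An edge inside $S\cup V_q$ either contains $S$, or lies inside $(S\setminus\{v\})\cup V_q$ for some $v\in S$. Thus, for $|S|\le h$,
\begin{equation}\label{eq:basic}
\pi(S,q)\le\sum_{v\in S}\pi(S\setminus\{v\},q)+\frac{d(S)}{q^{h-|S|}}.
\end{equation}

\begin{lemma}\label{lem:cost}
The algorithm always uses $O(Dk\log n)$ tests. On $\mathcal A$, every weight is at most $B$, and line \ref{line:abort} never skips a stage.
\end{lemma}
\begin{proof}
In one stage, the number of tests performed for an anchor $A$ is at most
\begin{equation}
2^hr\bigg(|\cQ|+\sum_{t=1}^h\ \sum_{q\in\cQ:\,q^t\le Db(A)}(3q)^t\bigg)\le2^hr\big(|\cQ|+2h\,3^hD\,b(A)\big).
\end{equation}
Every anchor has $b(A)\ge B^{1/h}$, while $|\cQ|\le\log_2(2B)=O(B^{1/h})$. The bound is therefore $O(rD\,b(A))$. By line \ref{line:abort}, each stage uses $O(rDB)=O(Dk\log n)$ tests.

Now suppose that $\mathcal A$ holds and that $(S,q)$ passes, with $|S|=j$. Then $\pi(S,q)>\theta_j-2\delta$, and $\pi(S\setminus\{v\},q)\le\theta_{j-1}+2\delta$ for all $v\in S$. Using \eqref{eq:basic} and $j\le h-1$, we get
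\begin{equation}
\frac{d(S)}{q^{h-j}}\ge\theta_j-h\theta_{j-1}-2h\delta=\frac34\theta_j-\frac{\theta_1}{16}\ge\theta_0.
\end{equation}
So every nonempty anchor satisfies $b(S)\le2^hd(S)/\theta_0\le B$. Each edge has fewer than $2^h$ nonempty subsets, so the total weight is at most $B+(2^h-1)2^hk/\theta_0=2^hB$.
\end{proof}

\textbf{Step 3: A chain of obstructions for each non-edge.} We next identify the subsets that prevent a given non-edge from being cleared.

\begin{definition}
A set $S$ with $|S|<h$ is \emph{blocked} at scale $q$ if $\pi(S,q)>\theta_{|S|}$. The pair $(S,q)$ is \emph{critical} if $S$ is blocked at $q$ and no proper subset of $S$ is blocked at $q$.
\end{definition}

We use four consequences of this definition:
\begin{itemize}
\item A set that is blocked at some scale is blocked at all smaller scales.
\item The empty set is not blocked at any $q\in\cQ$, since $\pi(\emptyset,q)\le kq^{-h}<2^hk/B=\theta_0$.
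\item No set is blocked at $q_{\max}$, since $\pi(S,q_{\max})\le k/q_{\max}<\theta_0$ for $|S|<h$.
\item On $\mathcal A$, a critical pair passes in any stage in which it is covered.
\end{itemize}

\begin{lemma}\label{lem:chain}
For each non-edge $e$, there are sets $S_q\subseteq e$, indexed by $q\in\cQ$, such that $S_{q_{\max}}=e$ and $S_q\subseteq S_{2q}$ for $q<q_{\max}$. For each $q$, either $(S_q,q)$ is critical, or $S_q=e$ and $\pi(e,q)\le\frac14$.
\end{lemma}
\begin{proof}
Start from $S_{q_{\max}}=e$ and work downward. If no proper subset of $S_{2q}$ is blocked at $q$, put $S_q=S_{2q}$. Otherwise, let $S_q$ be an inclusion-minimal proper subset of $S_{2q}$ that is blocked at $q$.

In all cases, no proper subset of $S_q$ is blocked at $q$. If $S_q\ne e$, then $S_q$ was chosen because it is blocked at some scale $q'\ge q$. It is then blocked at $q$, so $(S_q,q)$ is critical. If $S_q=e$, then \eqref{eq:basic} with $d(e)=0$ gives $\pi(e,q)\le h\theta_{h-1}=\frac14$.
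\end{proof}

\textbf{Step 4: Progress along the chain.} A surviving non-edge must hold back the algorithm in every stage. The following lemma quantifies this.

\begin{lemma}\label{lem:progress}
Suppose that $\mathcal A$ holds and that the output contains a non-edge. Then there are integers
\begin{equation}\label{eq:g}
h=g_0\ge g_1\ge\dots\ge g_R\ge1,\qquad g_{R+1}=0,
\end{equation}
and real numbers $b_0=B$ and $b_1,\dots,b_R\in(1,B]$, such that
\begin{equation}\label{eq:rec}
\frac{g_j-g_{j+2}}{g_{j+1}}\,\log b_{j+1}>\log(Db_j)\qquad\text{for }0\le j<R.
\end{equation}
In particular, $g_j>g_{j+2}$ for $0\le j<R$.
\end{lemma}
\begin{proof}
Let $e$ be a non-edge in the output, and take the sets $S_q$ from Lemma \ref{lem:chain}. If $S_q=e$, then $(S_q,q)$ is never covered. Indeed, if it were covered, we would have $\widehat\pi(e,q)\le\frac14+\delta<1$, and some test containing $e$ would be negative.

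For $1\le j\le R$, let $q_j$ be the smallest $q\in\cQ$ such that $(S_q,q)$ is not covered in any of the first $j$ stages. It exists because $S_{q_{\max}}=e$. Also $q_j>q_{\min}$, because $q_{\min}^h\le B$ and so the anchor $\emptyset$ covers every set at scale $q_{\min}$. Define
\begin{equation}
A_j=S_{q_j/2},\qquad g_j=h-|A_j|,\qquad b_j=q_j^{\,g_j}\qquad(1\le j\le R).
\end{equation}
Also put $A_0=\emptyset$, $g_0=h$, $b_0=B$, $A_{R+1}=e$, and $g_{R+1}=0$.

For $1\le j\le R$, the pair $(A_j,q_j/2)$ is covered in one of the first $j$ stages. Hence $A_j\ne e$, so $g_j\ge1$, and the pair is critical and passes. After stage $j$, the set $A_j$ is therefore an anchor with $b(A_j)\ge b_j$. This is also true initially for $j=0$. Lemma \ref{lem:cost} gives $b_j\le B$.

For $1\le j<R$, we have $A_j\subseteq S_{q_j}$ and $|S_{q_j}\setminus A_j|\le g_j$. Thus $A_j$ covers $(S_{q_j},q_j)$ in stage $j+1$, and $q_{j+1}\ge2q_j$. It follows that
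\begin{equation}\label{eq:nest}
A_0\subseteq A_1\subseteq S_{q_1}\subseteq A_2\subseteq S_{q_2}\subseteq\dots\subseteq A_R\subseteq S_{q_R}\subseteq A_{R+1},
\end{equation}
which proves \eqref{eq:g}.

Finally, fix $0\le j<R$. By the definition of $q_{j+1}$, the anchor $A_j$ does not cover $(S_{q_{j+1}},q_{j+1})$ in stage $j+1$. By \eqref{eq:nest}, we have $|S_{q_{j+1}}\setminus A_j|\le g_j-g_{j+2}$. The failure of \eqref{eq:cover} then gives $q_{j+1}^{\,g_j-g_{j+2}}>Db_j$, which is \eqref{eq:rec}.
\end{proof}

The output always contains $H$. In view of Step 1 and Lemma \ref{lem:cost}, each achievability result will follow once we rule out the sequences in Lemma \ref{lem:progress}.

\begin{remark}\label{rem:ach}
\emph{(Comparison to existing techniques)} The reduction to a single block in Step 1 follows \cite{TTS23}. There the regularity of the design improves constant factors. Here it supplies $r$ i.i.d.\ samples for every covered set, and we do not optimize constants. Sampling around sets that lie in many edges, at a rate set by a threshold probability, and charging the cost to those edges, is due to Angluin and Chen \cite{AC06}. The separate treatment of high-degree vertices in graphs appears in \cite{AC08,AB19}. Estimating a count from non-adaptive tests at geometrically spaced rates is a known device in group testing \cite{DM10}.

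The new ingredient is to use, in the same stage, every pair $(t,q)$ that an anchor can afford. Blocks with small $t$ reach much finer scales than are needed to clear non-edges, so they reveal obstructions that would otherwise be found only in later stages. The recursion \eqref{eq:rec} measures this gain.
\end{remark}

\subsection{Graphs (Theorem \ref{thm:graph})}\label{sec:pf_graph}

Let $h=R=2$ and $D=1$. Since $b_1\le B=b_0$, the case $j=0$ of \eqref{eq:rec} gives $g_0-g_2>g_1$. This says that $g_1+g_2<2$, which contradicts $g_1,g_2\ge1$. Hence the output equals $H$ on $\mathcal A$, and Theorem \ref{thm:graph} follows.

\subsection{Hypergraphs With the Optimal Order of Tests (Theorem \ref{thm:hyper})}\label{sec:pf_hyper}

Let $D=1$. Multiplying the first $\ell$ inequalities in \eqref{eq:rec} and using $b_\ell\le b_0$, we obtain
\begin{equation}\label{eq:prod}
\prod_{j=0}^{\ell-1}\frac{g_{j+1}}{g_j-g_{j+2}}<1\qquad\text{for }1\le\ell\le R.
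\end{equation}
Put $y_j=g_{j+2}/g_j\in[0,1)$, so that $y_{R-1}=0$. The case $\ell=R$ of \eqref{eq:prod} and a telescoping product give, respectively,
\begin{equation}\label{eq:two}
\prod_{j=0}^{R-2}(1-y_j)>\frac{g_R}{g_0}\ge\frac1h,\qquad\qquad\prod_{j=0}^{R-2}y_j=\frac{g_{R-1}g_R}{g_0g_1}\ge\frac1{h^2}.
\end{equation}
On $[0,1]$, the function $y^{1/\varphi}(1-y)$ is maximized at $y=\varphi^{-2}$, where $1-y=\varphi^{-1}$. Its maximum is $\varphi^{-1-2/\varphi}=\varphi^{-\sqrt5}$. Combining this with \eqref{eq:two} yields
\begin{equation}
h^{-\sqrt5}=h^{-1-2/\varphi}<\prod_{j=0}^{R-2}y_j^{1/\varphi}(1-y_j)\le\varphi^{-\sqrt5(R-1)}.
\end{equation}
Thus $h>\varphi^{R-1}$, which proves the theorem under its first condition. The Appendix shows that \eqref{eq:prod} also forces $h>F_{R+1}$ when $R\le5$. This completes the proof of Theorem \ref{thm:hyper}.

\subsection{Hypergraphs With Fewer Stages (Theorem \ref{thm:fewer}, First Part)}\label{sec:pf_fewer}

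Let $a=h^{1/R}$ and $D=B^a$. Lemma \ref{lem:cost} bounds the number of tests by $O(k^{a+1}\log n)$. Since $b_{j+1}\le B$ and $b_j>1$, \eqref{eq:rec} implies $g_j>a\,g_{j+1}$ for $0\le j<R$. Hence $h=g_0>a^Rg_R\ge h$, which is a contradiction.

\section{Converse Analysis}\label{sec:conv}

We prove Theorem \ref{thm:conv} and the second part of Theorem \ref{thm:fewer} together. Part I constructs a hard distribution from a sequence like the one in \eqref{eq:g}, and Part II chooses the sequence.

\begin{remark}\label{rem:conv}
As in the converse of \cite{TTS23}, failure is caused by masking: we arrange that one edge has no effect on any outcome. Hiding a random structure in layers, of which each stage can uncover only one, is a standard way to prove lower bounds on adaptivity, and was used for hypermatchings in \cite{BHW22}. The points specific to our setting are that all edges have the same size, and that decoys prevent the algorithm from concentrating its tests on the relevant set. The decoys are what make the exact Fibonacci recursion hard for the algorithm.
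\end{remark}

\subsection{Part I}

Fix integers $h=g_0>g_1\ge\dots\ge g_R\ge1$ and $g_{R+1}=0$, with $g_j>g_{j+2}$ for $0\le j<R$. Define
\begin{equation}
\epsilon=\frac1{2hR},\qquad\beta_0=1,\qquad\beta_i=1-(R-i)\epsilon\quad(1\le i\le R),
\end{equation}
and
\begin{equation}\label{eq:Gamma}
\Gamma=\min_{0\le j<R}\bigg\{1-\beta_j+\beta_{j+1}\,\frac{g_j-g_{j+2}}{g_{j+1}}\bigg\}.
\end{equation}

\begin{lemma}\label{lem:conv}
Let $k\to\infty$ with $n\ge k^3$. Every $R$-stage algorithm with $T=o(k^\Gamma)$ has $P_e=1-o(1)$.
\end{lemma}

The rest of Part I proves this lemma. By averaging over the internal randomness, it suffices to give a distribution on hypergraphs under which every deterministic algorithm succeeds with probability $o(1)$.

\textbf{The distribution.} Let
\begin{equation}
m=\frac{k}{R^2+2},\qquad w_i=\big\lfloor m^{\beta_i/g_i}\big\rfloor,\qquad K_i=\big\lfloor m^{1-\beta_i}\big\rfloor.
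\end{equation}
All vertices in the following construction are drawn independently and uniformly from $[n]$.
\begin{itemize}
\item A \emph{tower of height $i$}, where $1\le i\le R$, has a \emph{spine} $v_1,\dots,v_{h-g_i}$. For each level $\ell\le i$, it also has $g_\ell$ \emph{lists} of $w_\ell$ vertices each. Its level-$\ell$ \emph{core} is $\{v_1,\dots,v_{h-g_\ell}\}$. Its level-$\ell$ edges are all sets obtained by adding to this core one vertex from each level-$\ell$ list.
\item For each $1\le i<R$, draw $K_i$ \emph{decoy} towers of height $i$.
\item Draw one \emph{special} tower of height $R$, and extend its spine to $v_1,\dots,v_h$. The set $\{v_1,\dots,v_h\}$ is its level-$(R+1)$ core and its only level-$(R+1)$ edge.
\item For every $h$ distinct towers, form a \emph{guard} edge from their first spine vertices.
\end{itemize}
For $1\le j\le R+1$, let $H_j$ consist of the decoy edges, the guard edges, and the special edges of levels at most $j$. The hard instance is $H_{R+1}$.

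A tower of height $i$ has at most $Rm^{\beta_i}$ edges in its levels $1,\dots,i$, so these edges number at most $R^2m$ over all towers. There are at most $Rm^{1/(2h)}$ towers, and hence at most $m$ guard edges for large $k$. Thus $|H_{R+1}|\le k$.

Only $O(k)$ vertices are drawn, so they are all distinct with probability $1-O(k^2/n)=1-o(1)$. In that case $H_{R+1}$ is $h$-uniform. To retain independence, we do not condition on this event. If vertices coincide, we still call a test positive when it contains one of the sets above, and we stop the algorithm after $T$ tests.

\textbf{One level per stage.} For $1\le j\le R$, let $\cE_j$ be the event that the tests and outcomes of the first $j$ stages are the same on all of $H_j,\dots,H_{R+1}$. Let $\cE_0$ be the whole probability space. We claim that
\begin{equation}\label{eq:hybrid}
\mathbb P[\cE_j\setminus\cE_{j+1}]=O(Tk^{-\Gamma})\qquad\text{for }0\le j<R.
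\end{equation}

For $j\ge1$, let $\mathcal X_j$ be the set of tests made in the first $j+1$ stages when the input is $H_j$. Let $\mathcal X_0$ be the fixed set of first-stage tests. On $\cE_j$, the set $\mathcal X_j$ is also the set of tests made in the first $j+1$ stages on each of $H_{j+1},\dots,H_{R+1}$. These hypergraphs are nested. So if $\cE_{j+1}$ fails, some $X\in\mathcal X_j$ is negative for $H_{j+1}$ and positive for $H_{R+1}$.

Every edge of $H_{R+1}\setminus H_{j+1}$ contains the special level-$(j+2)$ core. Such a test $X$ therefore has the following properties:
\begin{enumerate}
\item[(a)] If $j\ge1$, then $X$ is negative for $H_j$ and contains the special vertex $v_1$.
\item[(b)] $X$ contains the special spine vertices $v_\ell$ with $h-g_j<\ell\le h-g_{j+2}$.
\item[(c)] $X$ is disjoint from at least one of the special level-$(j+1)$ lists.
\end{enumerate}
Property (c) holds because $X$ contains the special level-$(j+1)$ core but is negative for $H_{j+1}$.

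For $j\ge1$, truncate the special tower to height $j$. Together with the decoys of height $j$, this gives $K_j+1$ i.i.d.\ towers, and $H_j$ is a symmetric function of them. Condition on their unordered collection and on all other decoys. This determines $H_j$ and $\mathcal X_j$, and the special tower is uniformly distributed among these $K_j+1$ towers. By the guard edges, a test that is negative for $H_j$ contains the first spine vertex of at most $h-1$ towers. Hence, each $X\in\mathcal X_j$ satisfies (a) with conditional probability at most
\begin{equation}\label{eq:pa}
\frac{h}{K_j+1}\le h\,m^{-(1-\beta_j)}.
\end{equation}
For $j=0$ no conditioning is needed, and the bound $h\,m^{-(1-\beta_0)}=h$ is trivial.

The vertices in (b) and (c) are independent of one another. They are also independent of the conditioning and of which truncated tower is special. Put $p=|X|/n$ and $a=g_j-g_{j+2}\ge1$. The conditional probability of (b) and (c), given (a), is at most
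\begin{equation}\label{eq:pbc}
p^a\,g_{j+1}(1-p)^{w_{j+1}}\le g_{j+1}\Big(\frac{a}{w_{j+1}}\Big)^a=O\big(m^{-\beta_{j+1}a/g_{j+1}}\big),
\end{equation}
where we used $p^a\exp(-pw)\le(a/w)^a$ for all $p\ge0$. Multiplying \eqref{eq:pa} by \eqref{eq:pbc}, and summing over the at most $T$ tests in $\mathcal X_j$, proves \eqref{eq:hybrid}.

\textbf{Failure of the algorithm.} If $T=o(k^\Gamma)$, then \eqref{eq:hybrid} gives $\mathbb P[\cE_R]=1-o(1)$. On $\cE_R$, the output on $H_{R+1}$ equals the output on $H_R$. Since $g_R\ge1$, both $H_R$ and the output on $H_R$ are independent of the special vertex $v_h$.

When the drawn vertices are distinct, a correct output consists of $H_R$ and exactly one further $h$-element set, which must contain $v_h$. By the independence just noted, the output on $H_R$ has this form with probability at most $h/n$. The success probability is therefore $o(1)$. This remains true after conditioning on the vertices being distinct, which proves Lemma \ref{lem:conv}.

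\subsection{Part II}

\textbf{Proof of Theorem \ref{thm:conv}.} Take $g_i=F_{R+1-i}$ for $1\le i\le R+1$. For $1\le j<R$, we have $g_j-g_{j+2}=g_{j+1}$, so the $j$-th term of \eqref{eq:Gamma} equals $1-\beta_j+\beta_{j+1}=1+\epsilon$.

For $j=0$, the assumption $h>F_{R+1}$ gives $g_0-g_2\ge g_1+1$. Using $h\ge2$, the corresponding term is at least
\begin{equation}
\Big(1-\frac{R-1}{2hR}\Big)\Big(1+\frac1h\Big)\ge1+\frac1h-\frac{3(R-1)}{4hR}\ge1+\epsilon.
\end{equation}
Hence $\Gamma\ge1+\frac1{2hR}$, and Lemma \ref{lem:conv} gives the theorem.

\textbf{Proof of the second part of Theorem \ref{thm:fewer}.} Let $a=\lfloor h^{1/R}\rfloor\ge2$, and take $g_i=a^{R-i}$ for $1\le i\le R$. For every $0\le j<R$, we have $(g_j-g_{j+2})/g_{j+1}\ge a-\frac1a$ and $\beta_{j+1}\ge1-\frac1{2h}$. Since $a\le h$,
\begin{equation}
\Gamma\ge\Big(1-\frac1{2h}\Big)\Big(a-\frac12\Big)\ge a-1>h^{1/R}-2.
\end{equation}
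Lemma \ref{lem:conv} again gives the result.

\section{Conclusion}

We have used stacks of independent random partitions to determine how much adaptivity is needed to learn a hypergraph from edge-detecting tests:
\begin{itemize}
\item Graphs can be learned with $O(k\log n)$ tests in two stages with small error, and in three stages with zero error.
\item For $h$-uniform hypergraphs, this order of tests requires $\log_\varphi h+O(1)$ stages, and that many stages suffice.
\item With $R$ stages, the optimal exponent of $k$ is $h^{1/R}+O(1)$.
\end{itemize}
Some questions remain. When $R\ge6$ and $\varphi^{R-1}<h\le F_{R+1}$, our theorems do not decide whether $R^*(h)$ equals $R$ or $R+1$. The constant in our $O(k\log n)$ bound is $h^{O(h)}$, which is a worse dependence on $h$ than in \cite{AC06}. Finally, our algorithm uses the bound $k$, and we have not determined the stage complexity when no such bound is given.

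\appendix[Small Numbers of Stages]

We show that \eqref{eq:g}, \eqref{eq:prod}, and the inequalities $g_j>g_{j+2}$ cannot all hold when $R\le5$ and $h\le F_{R+1}$. The case $R=1$ does not arise, since $h\ge2$. Increasing $g_0$ only decreases the products in \eqref{eq:prod}, so we may assume that $g_0=F_{R+1}$. The case $\ell=1$ of \eqref{eq:prod} then reads $g_1+g_2<F_{R+1}$.
\begin{itemize}
\item \textbf{$R=2$ and $g_0=2$:} We have $g_1+g_2\ge2$, a contradiction.
\item \textbf{$R=3$ and $g_0=3$:} We have $g_1>g_3\ge1$, so $g_1+g_2\ge3$, a contradiction.
\item \textbf{$R=4$ and $g_0=5$:} We have $g_1\ge g_2>g_4\ge1$ and $g_1+g_2\le4$. Hence $g_1=g_2=2$ and $g_3=1$. The product with $\ell=2$ is $\frac23\cdot2>1$, a contradiction.
\item \textbf{$R=5$ and $g_0=8$:} We have $g_2\ge g_3>g_5\ge1$, $g_1>g_3$, and $g_1+g_2\le7$. Hence $g_3\ge2$, $g_1\ge3$, and $g_2\in\{2,3\}$. If $g_2=3$, then $g_1\le4$, and the product with $\ell=2$ is at least $\frac{g_1}{5}\cdot\frac{3}{g_1-2}\ge\frac65$. If $g_2=2$, then $g_3=2$, $g_4=1$, and $g_1\le5$, and the product with $\ell=3$ is $\frac{g_1}{6}\cdot\frac{2}{g_1-2}\cdot2\ge\frac{10}{9}$. Both contradict \eqref{eq:prod}.
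\end{itemize}

\end{document}
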